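\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generalized Thue--Morse polynomials]{A short proof of the multifractal formalism for generalized Thue--Morse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_2(n)$ be the binary digit sum of $n$, and let
$\sigma_N^{(c)}(x)=\sum_{n<N}e^{2\pi i(cs_2(n)+nx)}$.
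Fan, Schmeling and Shen computed the multifractal spectrum of
$\lim_n n^{-1}\log|\sigma^{(c)}_{2^n}(x)|$ and described the parameters $c$
for which its range is unbounded. We give short, self-contained proofs of
both theorems. The formula for the spectrum comes from one construction of
measures with independent digits in base $2^N$. Its right endpoint is
treated with the Bernstein--Szeg\H{o} inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The study of the dimension of sets defined by digit averages began with
Besicovitch \cite{Be}. For a continuous function over a mixing subshift of
finite type, the level sets of Birkhoff averages are well understood
\cite{FFW}. A function with a pole is harder to handle, since its Birkhoff
sums have unbounded oscillation on cylinders.

We consider the doubling map $Tx=2x$ of $\T=\R/\Z$ and, for $c\in[0,1)$, the
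function
\[
 f(x)=f_c(x):=\log|\cos\pi(x+c)|=\log|\sin\pi(x-b)|,\qquad b:=\tfrac12-c .
\]
It is non-positive and has a pole at $b$. Write
$S_nf=\sum_{k=0}^{n-1}f\circ T^k$. These sums have an arithmetic meaning. If
$s_2(n)$ is the sum of the binary digits of $n$, then the generalized
Thue--Morse polynomials
\[
 \sigma_N^{(c)}(x):=\sum_{n=0}^{N-1}e^{2\pi ics_2(n)}e^{2\pi inx}
\]
satisfy $\log|\sigma^{(c)}_{2^n}(x)|=n\log2+S_nf(x)$.

Let $\M_T$ be the set of $T$-invariant Borel probability measures, and put
\[
 \alpha(c):=\inf_{\mu\in\M_T}\int f\,d\mu,\qquad
 \beta(c):=\sup_{\mu\in\M_T}\int f\,d\mu .
\]
Lebesgue measure gives $\alpha(c)\le-\log2\le\beta(c)$. Fan, Schmeling and
Shen studied $\beta(c)$ in \cite{FSS21}. In \cite{FSS22} they proved the two
theorems below, of which the second is the main one. The first relates
$\alpha(c)$ to
\[
 m_c^*:=\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\log|\sin\pi(2^kb-b)| .
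\]

\begin{thmA}
\leavevmode
\begin{enumerate}
\item For every $c\in[0,1)$, $\alpha(c)=-\infty$ if and only if $m_c^*=-\infty$.
\item If $b$ is periodic, then $\alpha(c)=-\infty$.
\item If $b$ is preperiodic and not periodic, then $\alpha(c)>-\infty$.
\item The set $\{c:\alpha(c)=-\infty\}$ is residual.
\item $m_c^*=-\log2$ for Lebesgue almost every $c$.
\item $\dim_H\{c:\alpha(c)=-\infty\}=0$.
\end{enumerate}
\end{thmA}

Our proof of (1) is a condensed form of the one in \cite{FSS22}, which adapts
the binding argument of Benedicks and Carleson \cite{BC}. For (6) we keep the
idea of \cite{FSS22} of stopping at a record value of the average, but one
binding lemma now serves for both (1) and (6), and one covering suffices.

We turn to the pointwise behavior. Let $d$ be the usual distance on $\T$. For
$\alpha\in\R$ put
\begin{align*}
 E(\alpha)&:=\Big\{x\in\T:\lim_{n\to\infty}\tfrac1nS_nf(x)=\alpha\Big\},\\
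 E^{\hyp}(\alpha)&:=\Big\{x\in E(\alpha):\inf_{n\ge1}d(T^nx,b)>0\Big\}.
\end{align*}
With $h_\mu$ the entropy of $\mu$, the pressure and its Legendre transform are
\begin{align*}
 p(t)&:=\sup\Big\{h_\mu+t\int f\,d\mu:\ \mu\in\M_T,\ b\notin\supp\mu\Big\},\\
 p^*(\alpha)&:=\inf_{t\in\R}\,(p(t)-t\alpha).
\end{align*}

\begin{thmB}
Let $0<c<1$.
\begin{enumerate}
\item For $\alpha\in(\alpha(c),\beta(c))$,
\[
 \dim_HE(\alpha)=\dim_HE^{\hyp}(\alpha)=\frac{p^*(\alpha)}{\log2}.
\]
\item If $\alpha(c)=-\infty$, then $\dim_HE(\alpha)=1$ for all $\alpha\le-\log2$.
\item $\dim_HE(\beta(c))=0$.
\item $E(\alpha)=\emptyset$ if $\alpha>\beta(c)$ or $\alpha<\alpha(c)$.
\end{enumerate}
\end{thmB}

Part (4) is slightly stronger than its counterpart in \cite{FSS22}, which
asserts dimension zero for $\alpha<\alpha(c)$. The theorem is false for $c=0$
\cite[Section~5]{FSS22}.

The proof in \cite{FSS22} splits $E(\alpha)$ into three parts. For the
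hyperbolic part it builds mixing Markov subsystems, applies the classical
multifractal formalism to them, and passes to the limit in the Legendre
transforms. The other two parts need separate covering estimates, based on
``good times''. Part (3) uses the main theorem of \cite{FSS21}, that the
maximizing measure is Sturmian.

We use none of these steps. The idea is that the pole affects the
concatenation of two orbit segments of length $N$ only if the second one starts
very close to one of the $N$ points $Tb,\dots,T^Nb$. By the pigeonhole
principle, a prefix of $O(\log N)$ digits moves any starting point away from
these points. Segments taken from two level sets can then be used as
independent digits in base $2^N$. The resulting measures
(Proposition~\ref{prop:main}) give the upper bound, the lower bound and the
concavity of the spectrum at once. For (3) we show directly that maximizing
measures have zero entropy (Proposition~\ref{prop:max}).

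Let us indicate the related work. The case $c=1/2$ was treated earlier by
Baake, Gohlke, Kesseb\"ohmer and Schindler \cite{BGKS}. The papers
\cite{GKS,GLS} identify $p$ with the topological and the unrestricted
variational pressure, and quote Theorem~B from \cite{FSS22}. Comparisons with
orbits that avoid the pole, in the spirit of Lemma~\ref{lem:dist}, are used in
\cite{BGKS,GKS,NS}. In particular, for preperiodic $b$, Nicol and Schindler
\cite{NS} delete digits in a large base along the orbit of $b$. Bernoulli
measures for a high iterate are a standard tool in multifractal analysis; see
\cite{FFW,JJOP}. The plan of Proposition~\ref{prop:max}, to find a sub-action
whose contact set lies in a half-circle, is due to Bousch \cite{Bo} and is also
followed in \cite{FSS21}. We have not seen the Bernstein--Szeg\H{o} inequality
used for this purpose.

Apart from basic ergodic theory \cite{Wa} and the basic properties of Hausdorff
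and box dimension \cite{Fa}, we use the following classical facts.
\begin{itemize}
\item[(F1)] Entropy is upper semicontinuous on the compact convex set $\M_T$.
The map $\mu\mapsto\int f\,d\mu$ is upper semicontinuous on all probability
measures. For $\mu\in\M_T$, both $h_\mu$ and $\int f\,d\mu$ are the averages of
their values on the ergodic components \cite{Wa}.
\item[(F2)] If $\mu\in\M_T$ is ergodic, every set of full measure has Hausdorff
dimension at least $h_\mu/\log2$ \cite{Bi}.
\item[(F3)] The measures carried by single periodic orbits are dense in $\M_T$
\cite{Si}.
\item[(F4)] (Bernstein--Szeg\H{o}; see \cite[Section~5.1]{BE}.) If $Q$ is a real
trigonometric polynomial of degree at most $m$ and $|Q|\le1$ on $\R$, then
$(Q')^2+m^2Q^2\le m^2$.
\end{itemize}

Theorem~A is proved in Sections~\ref{sec:min} and~\ref{sec:dim}. Theorem~B is
proved in Section~\ref{sec:B}, which uses from those sections only
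Lemma~\ref{lem:per}.

\section{Minimization for $f_c$ and the exponent $m_c^*$}\label{sec:min}

\subsection{Periodic orbits and binding}

\begin{lemma}\label{lem:per}
$\alpha(c)$ is the infimum of $\int f\,d\mu$ over the measures $\mu\in\M_T$
carried by a periodic orbit that does not contain $b$.
\end{lemma}

\begin{proof}
At most one periodic orbit contains $b$, and the convex set $\M_T$ has no
isolated point. So these measures are still dense, by (F3). The infimum of an
upper semicontinuous function equals its infimum over any dense subset.
\end{proof}

Put
\[
 \phi(x):=-\log_2d(x,b)\ge1,\qquad a_k:=\phi(T^kb),\qquad
 A(n):=\sum_{k=1}^na_k .
\]
Since $f=-\phi\log2+O(1)$, we have $m_c^*=-\infty$ if and only if
$\sup_nA(n)/n=\infty$. For $x\ne b$, let $\ell(x)$ be the least $\ell\ge1$ such
that $2^{\ell+1}d(x,b)>d(T^\ell b,b)$.

\begin{lemma}\label{lem:bind}
Let $x\ne b$ and $\ell=\ell(x)$. Then $\ell\le\phi(x)$, and
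\[
 S_{k+1}\phi(x)\le\phi(x)+A(k)+k\quad(0\le k<\ell),\qquad
 S_\ell\phi(x)\le A(\ell)+2\ell .
\]
\end{lemma}

\begin{proof}
For $1\le k<\ell$ we have
$d(T^kx,T^kb)\le2^kd(x,b)\le\frac12d(T^kb,b)$. The case $k=\ell-1$ gives
$\ell\le\phi(x)$, which is trivial if $\ell=1$. We also get
$\phi(T^kx)\le a_k+1$, and hence the first displayed bound. The second follows
from it because $\phi(x)\le\ell+1+a_\ell$.
\end{proof}

\subsection{Proof of Theorem A (1)--(4)}
Suppose that $A(n)\le Kn$ for all $n$. Let $x$ be a periodic point whose orbit
avoids $b$. Cut its forward orbit into consecutive blocks, a block that starts
at $y$ having length $\ell(y)$. By Lemma~\ref{lem:bind}, the average of $\phi$
on each block, and so on the periodic orbit, is at most $K+2$.
Lemma~\ref{lem:per} gives $\alpha(c)>-\infty$.

Conversely, suppose that $\int\phi\,d\mu\le K$ for all $\mu\in\M_T$, with $K$ an
integer. Let $y_n$ be a fixed point of $T^n$ nearest to $b$. Then
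\[
 d(y_n,b)=\frac{d(T^nb,b)}{2^n-1}\le2^{-n},
\]
so $a_n\le\phi(y_n)\le S_n\phi(y_n)\le Kn$. Take $N=(K+1)n$. For $1\le k\le n$,
\[
 d(T^ky_N,T^kb)\le2^{-Kn}\le d(T^kb,b),
\]
so $\phi(T^ky_N)\ge a_k-1$. Hence $A(n)-n\le S_N\phi(y_N)\le K(K+1)n$. This
proves (1).

Under the hypothesis of (2) some $a_k$ is infinite, and under that of (3) the
$a_k$ are bounded. So both follow from (1). Finally, the set
$\bigcap_K\bigcup_n\{b:A(n)>Kn\}$ is a $G_\delta$ containing all periodic
points, which proves (4). \qed

\subsection{Proof of Theorem A (5)}
In $L^2(\T)$ we have
\[
 \psi(x):=\log|2\sin\pi x|=-\sum_{m\ge1}\frac{\cos2\pi mx}{m}.
\]
So, for integers $1\le u\le v$,
\[
 \int_0^1\psi(ux)\psi(vx)\,dx=\frac{\pi^2}{12}\,\frac{\gcd(u,v)^2}{uv}\le\frac uv .
\]
For $u=2^j-1$ and $v=2^k-1$ this is at most $2^{j-k}$. Thus
$R_n(b):=\sum_{k=1}^n\psi((2^k-1)b)$ satisfies $\int R_n^2\le3n$. It follows
that $\sum_n(R_{n^2}/n^2)^2$ is integrable, so $R_{n^2}/n^2\to0$ almost
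everywhere. Since $R_n-n\log2$ is monotone in $n$, we get $R_n/n\to0$, and so
$m_c^*=-\log2$, almost everywhere. \qed

\section{Hausdorff dimension of $\{c:\alpha(c)=-\infty\}$}\label{sec:dim}

A \emph{chain} for $b$ is a sequence of integers $1=n_0<n_1<\dots<n_r$, with
$r\ge1$, such that $n_{i+1}-n_i\le a_{n_i}$ for $0\le i<r$. Let $Z$ be the set
of $b\in\T$ for which $n_r/r$ is unbounded over all chains. Theorem~A~(6)
follows from Theorem~A~(1) and the next two lemmas.

\begin{lemma}
$\dim_HZ=0$.
\end{lemma}

\begin{proof}
Fix $n_0,\dots,n_r$. The condition $n_{i+1}-n_i\le a_{n_i}$ puts $b$ in an arc
of length $4\cdot2^{-n_{i+1}}$ centered at a multiple of $1/(2^{n_i}-1)$. An arc
of length $4\cdot2^{-n_i}$ meets at most $6$ of these arcs. By induction, the
points $b$ having this chain are covered by $6^r$ arcs of length
$4\cdot2^{-n_r}$.

For every $L$, the arcs coming from the sequences with $n_r>Lr$ cover $Z$. For
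these sequences and $s>0$ we have
$2^{-sn_r}\le2^{-sLr/2}\prod_{i<r}2^{-s(n_{i+1}-n_i)/2}$. So the sum of the
$s$-th powers of the lengths of the arcs is at most
\[
 4^s\sum_{r\ge1}\Big(\frac{6\cdot2^{-sL/2}}{2^{s/2}-1}\Big)^r ,
\]
which tends to $0$ as $L\to\infty$.
\end{proof}

\begin{lemma}
If $b\notin Z$, then $\sup_nA(n)/n<\infty$.
\end{lemma}

\begin{proof}
Let $L$ be an integer with $n_r\le Lr$ for all chains. The sequence
$1,2,\dots,k,k+j$ is a chain whenever $1\le j\le a_k$. Hence $a_k\le Lk$, and in
particular $b$ is not periodic. Define $n_0=1$, $\ell_i=\ell(T^{n_i}b)$ and
$n_{i+1}=n_i+\ell_i$. By Lemma~\ref{lem:bind}, the initial segments of $(n_i)$
are chains.

If $A(n)/n$ is unbounded, we can choose $n$ and $K:=A(n)/n$ arbitrarily large
with $A(k)\le Kk$ for all $k\le n$. Let $n_r\le n<n_{r+1}$. Then $r\ge1$ for
large $n$, and $n\le L(r+1)\le2Lr$. Lemma~\ref{lem:bind} gives
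\[
 Kn=A(n)\le\sum_{i<r}\big(A(\ell_i)+2\ell_i\big)+Ln+(K+1)(n-n_r).
\]
Since $n\ge\sum_{i<r}\ell_i+(n-n_r)$, it follows that
\[
 \sum_{i<r}\big(K\ell_i-A(\ell_i)\big)\le(L+2)n\le2L(L+2)r .
\]
Every term on the left is non-negative. As $\sum_{i<r}\ell_i\le Lr$, at least
half of the $\ell_i$ are at most $2L$, and each of these contributes at least
$K-A(2L)$. Hence $K\le A(2L)+4L(L+2)$, a contradiction.
\end{proof}

\section{Multifractal analysis of $\prod_{k=0}^{n-1}|\cos\pi(2^kx+c)|$}\label{sec:B}

From now on $0<c<1$, that is, $|b|<\frac12$. Put
\[
 J:=\{\alpha\in\R:E(\alpha)\ne\emptyset\},\qquad
 D(\alpha):=\log2\cdot\dim_HE(\alpha),
\]
and let $\M^*$ be the set of ergodic $\mu\in\M_T$ with $b\notin\supp\mu$.
Theorem~B will follow from two propositions.

\begin{prop}\label{prop:main}
Let $\alpha_0<\alpha_1$ belong to $J$, and let $0<\theta<1$ and $\eta>0$. There
is $\mu\in\M^*$ such that
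\[
 \int f\,d\mu=(1-\theta)\alpha_0+\theta\alpha_1,\qquad
 h_\mu\ge(1-\theta)D(\alpha_0)+\theta D(\alpha_1)-\eta .
\]
\end{prop}

\begin{prop}\label{prop:max}
If $\mu\in\M_T$ and $\int f\,d\mu=\beta(c)$, then $h_\mu=0$.
\end{prop}

The second proposition is needed only for Theorem~B~(3). It is contained in
\cite{FSS21}, but we give an independent proof.

\subsection{Good intervals}
We work with the metric
\[
 \rho(x,y):=|\sin\pi(x-y)|=\tfrac12|e^{2\pi ix}-e^{2\pi iy}|.
\]
It satisfies $2d\le\rho\le\pi d$ and $\rho(Tx,Ty)\le2\rho(x,y)$, and
$f=\log\rho(\cdot,b)$. Put $\delta:=\frac13\rho(b,\frac12)\in(0,\frac13]$.

\begin{lemma}\label{lem:pre}
For all $x\in\T$ and $m\ge1$, at least $2^m$ points $z\in T^{-2m}x$ satisfy
$\rho(T^kz,b)\ge\delta$ for $0\le k<2m$.
\end{lemma}

\begin{proof}
By iteration, it suffices to treat $m=1$. Let $B=\{y:\rho(y,b)<\delta\}$. The
two preimages of a point are at $\rho$-distance $1$, so at most one is in $B$.
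If neither preimage of $x$ is in $B$, then each has a preimage outside $B$, and
we are done. Suppose that a preimage $y$ of $x$ is in $B$. Then
$y+\frac12\notin B$, and both preimages of $y+\frac12$ are outside $B$. Indeed,
if $z\in B$ and $Tz=y+\frac12$, then
\[
 3\delta=\rho(Tb,b+\tfrac12)\le\rho(Tb,Tz)+\rho(y,b)<3\delta .\qedhere
\]
\end{proof}

Let
\[
 \Omega_N:=\{y\in\T:\rho(y,T^jb)\ge N^{-3}\text{ for }1\le j\le N\}.
\]
For $\alpha\in J$ and $0<\eps<\frac14$, let $\W_N(\alpha,\eps)$ be the family of
closed dyadic intervals of length $2^{-N}$ that are contained in $\Omega_N$ and
contain a point $z$ with
\begin{equation}\label{eq:good}
 |S_kf(z)-k\alpha|\le\eps N\qquad(0\le k\le N).
\end{equation}
We show that these intervals are numerous and that they can be concatenated
freely. In both lemmas, ``large'' and the implied constants depend only on $c$,
$\alpha$ and $\eps$.

\begin{lemma}\label{lem:count}
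For all large $N$, $\#\W_N(\alpha,\eps)\ge e^{N(D(\alpha)-\eps)}$.
\end{lemma}

\begin{proof}
The set $E(\alpha)$ is covered by the sets
\[
 X_M:=\{x:|S_kf(x)-k\alpha|\le M+\eps k/2\text{ for all }k\ge0\},
 \qquad M=1,2,\dots
\]
Choose a non-empty $X_M$ with $\log2\cdot\dim_HX_M>D(\alpha)-\eps/2$. The lower
box dimension is at least the Hausdorff dimension. So, for all large $n$, the
set $X_M$ meets at least $e^{n(D(\alpha)-\eps/2)}$ half-open dyadic intervals of
length $2^{-n}$.

Given $N$, choose $m$ with $N<2^m\le2N$, and put $n=N-2m$. Let $x\in X_M$.
Lemma~\ref{lem:pre} provides more than $N$ points of $T^{-2m}x$, at mutual
$\rho$-distances at least $2\cdot4^{-m}\ge1/(2N^2)$. Each $T^jb$ is at distance
less than $1/(4N^2)$ from at most one of them. Hence one of them, $z$, satisfies
\[
 \rho(z,T^jb)\ge\frac1{4N^2}\qquad(1\le j\le N).
\]
Moreover, for $0\le k\le N$,
\[
 |S_kf(z)-k\alpha|\le2m(|\log\delta|+|\alpha|)+M+\eps N/2 .
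\]
Let $I$ be the half-open dyadic interval of length $2^{-N}$ containing $z$.
Since $m=O(\log N)$, these two estimates give
$\overline I\in\W_N(\alpha,\eps)$ for large $N$. Now $T^{2m}I$ is the half-open
dyadic interval of length $2^{-n}$ containing $x$. So
$\#\W_N(\alpha,\eps)\ge e^{n(D(\alpha)-\eps/2)}$, and $n=N-O(\log N)$.
\end{proof}

\begin{lemma}\label{lem:dist}
For all large $N$, if $y\in I\in\W_N(\alpha,\eps)$ and $T^Ny\in\Omega_N$, then
\[
 |S_Nf(y)-N\alpha|\le(3|\alpha|+2)\eps N .
\]
\end{lemma}

\begin{proof}
Let $z\in I$ satisfy \eqref{eq:good}. For $0\le k<N$ put $u_k=\rho(T^ky,b)$ and
$v_k=\rho(T^kz,b)$. Then
\begin{equation}\label{eq:uv}
 |u_k-v_k|\le\pi2^{k-N}.
\end{equation}

\emph{Upper bound.} By \eqref{eq:good}, $v_k\ge e^{\alpha-2\eps N}$. Let
$n=N-\lceil3\eps N\rceil$. Since $e^2<8$, \eqref{eq:uv} gives
\[
 \sum_{k<n}\log\frac{u_k}{v_k}\le\pi e^{2\eps N-\alpha}\,2^{n-N}\le1
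\]
for large $N$. As $f\le0$, we obtain
\[
 S_Nf(y)\le S_nf(y)\le n\alpha+\eps N+1\le N\alpha+(3|\alpha|+2)\eps N .
\]

\emph{Lower bound.} Since $T^Ny\in\Omega_N$, we have
$N^{-3}\le\rho(T^Ny,T^{N-k}b)\le2^{N-k}u_k$. With \eqref{eq:uv} this gives
\[
 v_k/u_k\le1+\pi N^3\qquad(0\le k<N).
\]
Call $k$ exceptional if $k>N-2\sqrt N$ or $v_k<2^{-\sqrt N}$. The numbers
$\log v_k$ are non-positive and their sum is at least $-(|\alpha|+\eps)N$. So
only $O(\sqrt N)$ indices are exceptional. For the others, \eqref{eq:uv} gives
$u_k/v_k\ge1-\pi2^{-\sqrt N}$. Therefore, for large $N$,
\[
 S_Nf(y)\ge S_Nf(z)-O(\sqrt N\log N)\ge N\alpha-2\eps N .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Note that $\alpha_0<\alpha_1\le0$. Put $C=3|\alpha_0|+2$ and
$\tau=C\eps/(\alpha_1-\alpha_0)$, where $\eps\in(0,\frac14)$ is so small that
$[\theta-\tau,\theta+\tau]\subset[0,1]$ and $\eps+\tau\log2\le\eta$. Fix $N$ for
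which Lemmas~\ref{lem:count} and~\ref{lem:dist} hold for both families
$\W_i:=\W_N(\alpha_i,\eps)$, $i=0,1$. In particular, both are non-empty.

Let $\Lambda$ be the compact set of points $y$ such that, for every $j\ge0$, the
point $T^{jN}y$ lies in an interval of $\W_0\cup\W_1$. Then
$T^N\Lambda\subset\Lambda\subset\Omega_N$, so Lemma~\ref{lem:dist} applies to
every $y\in\Lambda$. Hence $S_Nf$ is finite on $\Lambda$. It follows that the
compact set $\bigcup_{k<N}T^k\Lambda$ does not contain $b$, and that $S_Nf$ is
continuous on $\Lambda$.

Identify the dyadic intervals of length $2^{-N}$ with the digits in base $2^N$.
For $q\in[0,1]$, let $\nu_q$ be the law of a point whose digits are chosen
independently as follows. Select $\W_1$ with probability $q$ and $\W_0$
otherwise, and then a uniformly distributed element of the selected family. The
measure $\nu_q$ is carried by $\Lambda$, is invariant and ergodic for $T^N$, and
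depends continuously on $q$. Therefore
\[
 \mu_q:=\frac1N\sum_{k=0}^{N-1}T^k_*\nu_q
\]
belongs to $\M^*$, and $\int f\,d\mu_q=\frac1N\int S_Nf\,d\nu_q$ is continuous
in $q$.

The coding by digits and the maps $T^k$ are finite-to-one, so they preserve
entropy. Thus $Nh_{\mu_q}$ is the Shannon entropy of one digit. By concavity of
Shannon entropy and Lemma~\ref{lem:count},
\[
 h_{\mu_q}\ge\frac{(1-q)\log\#\W_0+q\log\#\W_1}{N}
 \ge(1-q)D(\alpha_0)+qD(\alpha_1)-\eps .
\]
Conditioning on the family selected for the first digit and applying
Lemma~\ref{lem:dist}, we get
\[
 \Big|\int f\,d\mu_q-(1-q)\alpha_0-q\alpha_1\Big|\le C\eps
 =\tau(\alpha_1-\alpha_0).
\]
By the intermediate value theorem,
$\int f\,d\mu_q=(1-\theta)\alpha_0+\theta\alpha_1$ for some
$q\in[\theta-\tau,\theta+\tau]$. Since $0\le D\le\log2$, this $\mu_q$ also has
the required entropy. \qed

\subsection{Maximizing measures}
Let $\lambda:=e^{\beta(c)}$. We first construct a sub-action with a bound on its
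derivative.

\begin{lemma}\label{lem:g}
There is a $1$-periodic Lipschitz function $g:\R\to(0,1]$ such that
\begin{align}
 g(x)\,|\sin\pi(x-b)|&\le\lambda\,g(2x)&&\text{for all }x,\label{eq:sub}\\
 |g'(x)|&<\pi\,g(x+\tfrac12)&&\text{for almost all }x.\label{eq:der}
\end{align}
\end{lemma}

\begin{proof}
Let $P_n(y)=\prod_{k=0}^{n-1}\sin\pi(2^ky-b)$, so that $|P_n|=e^{S_nf}$. If
$y_n$ maximizes $S_nf$, then every limit point of the measures
$\frac1n\sum_{k<n}\delta_{T^ky_n}$ is invariant. So (F1) gives
$\limsup_n\|P_n\|_\infty^{1/n}\le\lambda$. For $r>\lambda$ we may therefore put
$M_r=\max_{n\ge2}r^{-n}\|P_n\|_\infty$. Let $\F_r$ be the family of functions
\[
 \Phi(x)=\pm\frac1{M_rr^n}\,P_n\Big(\frac{x+j}{2^n}\Big),\qquad n\ge2,\ j\in\Z,
\]
and let $g_r=\sup_{\Phi\in\F_r}\Phi$. Then $g_r$ is $1$-periodic,
$0\le g_r\le1$, and $\Phi_r(x_r)=1$ for some $\Phi_r\in\F_r$ and $x_r\in[0,1]$.
Replacing $(n,j)$ by $(n+1,2j)$ shows that
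$g_r(x)|\sin\pi(x-b)|\le r\,g_r(2x)$.

Each $\Phi$ is a trigonometric polynomial of degree less than $2^n$ in the
variable $\pi x/2^n$. By (F4), $|\Phi'|\le\pi\sqrt{1-\Phi^2}$, and by iteration
$|\Phi^{(k)}|\le\pi^k$. So $\arccos\Phi$ is $\pi$-Lipschitz, and hence so is
$\arccos g_r=\inf_\Phi\arccos\Phi$. Let $r\downarrow\lambda$ along a sequence
such that $x_r\to x_0$, $g_r\to g$ uniformly, and $\Phi_r\to\Psi$ locally
uniformly with all derivatives. Then $g$ satisfies \eqref{eq:sub}, the function
$\Psi$ is real analytic, $\Psi\le g$ and $\Psi(x_0)=1$. Both $\arccos g$ and
$\arccos\Psi$ are $\pi$-Lipschitz.

We claim that
\[
 \Psi(x)>\cos\pi(x-x_0)\qquad\text{for }0<|x-x_0|\le\tfrac12 .
\]
The weak inequality follows from the Lipschitz bound. Equality at one such $x$
would force equality between $x_0$ and $x$, hence on all of $\R$ by
analyticity. But the last two factors of $P_n((x+j)/2^n)$ vanish at $4b-j'$ and
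$2b-j'$ respectively, where $j'\in\{0,1,2,3\}$ and $j'\equiv j\pmod4$. We may
assume that $j'$ is the same for all $\Phi_r$. Then $\Psi$ has two zeros at
distance $2|b|\in(0,1)$, or a multiple zero if $b=0$. The function
$\cos\pi(x-x_0)$ has neither, which proves the claim.

Thus $g(x_0)=1$, and $g(x)>|\cos\pi(x-x_0)|$ for $x\notin x_0+\Z$. Consequently
$g>0$ and $g(x)^2+g(x+\frac12)^2>1$ everywhere. Since
$|g'|\le\pi\sqrt{1-g^2}$ almost everywhere, \eqref{eq:der} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $\Gamma\subset\T$ be the set where equality holds in \eqref{eq:sub}. Take
logarithms in \eqref{eq:sub} and integrate. Since $\mu$ is invariant and
$\int f\,d\mu=\log\lambda$, we get $\mu(\Gamma)=1$.

On $[b,b+\frac12]$ consider the Lipschitz function
\[
 G(x):=g(x)\sin\pi(x-b)-g(x+\tfrac12)\cos\pi(x-b).
\]
By \eqref{eq:der}, almost everywhere on this interval,
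\begin{align*}
 G'(x)={}&\big(\pi g(x+\tfrac12)+g'(x)\big)\sin\pi(x-b)\\
 &+\big(\pi g(x)-g'(x+\tfrac12)\big)\cos\pi(x-b)>0 .
\end{align*}
So $G$ is strictly increasing. As $G(b)<0<G(b+\frac12)$, it has a unique zero
$s$. The right-hand side of \eqref{eq:sub} is the same at $x$ and at
$x+\frac12$. Hence $x\in\Gamma$ implies $G(x)\ge0$, and $x+\frac12\in\Gamma$
implies $G(x)\le0$. Therefore $\Gamma\subset[s,s+\frac12]$.

The two endpoints of this half-circle have the same image, so one of them is
not periodic, and thus is not an atom of $\mu$. Removing it leaves a set of full
measure on which $T$ is injective. So the first binary digit of $x$ is almost
surely determined by the remaining digits, which means that $h_\mu=0$.
\end{proof}

\subsection{Proof of Theorem B}
By Birkhoff's theorem, an ergodic measure $\mu$ with finite integral
$\alpha=\int f\,d\mu$ gives full mass to $E(\alpha)$, so $\alpha\in J$. In
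particular $-\log2\in J$ and $D(-\log2)=\log2$. If $\mu\in\M^*$, it gives full
mass even to $E^{\hyp}(\alpha)$, and (F2) yields
\begin{equation}\label{eq:easy}
 h_\mu\le\log2\cdot\dim_HE^{\hyp}(\alpha)\le D(\alpha).
\end{equation}

\emph{Proof of \textup{(4)}.} Let $\alpha\in J$, $\alpha\ne-\log2$. By
Proposition~\ref{prop:main}, every number strictly between $\alpha$ and $-\log2$
is the integral of $f$ against a measure in $\M^*$. Hence $J$ is an interval
contained in $[\alpha(c),\beta(c)]$, which proves (4). Moreover
$\inf J=\alpha(c)$ by Lemma~\ref{lem:per}, and $\sup J=\beta(c)$ by ergodic
decomposition. So the interior of $J$ is $(\alpha(c),\beta(c))$.

\smallskip
\emph{Proof of \textup{(1)}.} For $\alpha$ in the interior of $J$, put
\[
 H(\alpha):=\sup\Big\{h_\mu:\mu\in\M^*,\ \int f\,d\mu=\alpha\Big\}.
\]
Let $\alpha=(1-\theta)\alpha_0+\theta\alpha_1$ with $\alpha_0<\alpha_1$ in $J$
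and $0<\theta<1$. By Proposition~\ref{prop:main} and \eqref{eq:easy},
\begin{equation}\label{eq:chain}
\begin{split}
 (1-\theta)D(\alpha_0)+\theta D(\alpha_1)&\le H(\alpha)\\
 &\le\log2\cdot\dim_HE^{\hyp}(\alpha)\le D(\alpha).
\end{split}
\end{equation}
So $D$ is concave on $J$, and hence continuous in its interior. Letting
$\alpha_0,\alpha_1\to\alpha$ gives
$H(\alpha)=\log2\cdot\dim_HE^{\hyp}(\alpha)=D(\alpha)$.

It remains to identify this number with $p^*(\alpha)$. By definition,
$p(t)\ge H(\alpha)+t\alpha$ for all $t$, so $p^*(\alpha)\ge D(\alpha)$. By
concavity there is $t$ such that $D(\alpha')+t\alpha'\le D(\alpha)+t\alpha$ for
all $\alpha'\in J$. Then \eqref{eq:easy} gives
$h_\mu+t\int f\,d\mu\le D(\alpha)+t\alpha$ for all $\mu\in\M^*$. If the support
of an invariant measure avoids $b$, almost all its ergodic components lie in
$\M^*$. So $p(t)\le D(\alpha)+t\alpha$ by (F1), and $p^*(\alpha)\le D(\alpha)$.

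\smallskip
\emph{Proof of \textup{(2)}.} Let $\alpha<-\log2$. In \eqref{eq:chain} take
$\alpha_1=-\log2$ and let $\alpha_0\to-\infty$. Then $\theta\to1$, so
$D(\alpha)\ge D(-\log2)=\log2$.

\smallskip
\emph{Proof of \textup{(3)}.} We may assume that $\beta(c)\in J$. Lebesgue
measure has positive entropy, so $\beta(c)>-\log2$ by
Proposition~\ref{prop:max}. Apply Proposition~\ref{prop:main} with
$\alpha_0=-\log2$ and $\alpha_1=\beta(c)$, and let $\theta\to1$ and $\eta\to0$.
By (F1), a limit point $\mu$ of the resulting measures satisfies
$\int f\,d\mu=\beta(c)$ and $h_\mu\ge D(\beta(c))$.
Proposition~\ref{prop:max} now gives $D(\beta(c))=0$. \qed

\end{document}
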